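\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator*{\FP}{FP}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\sP}{\mathsf P}
\newcommand{\dvol}{\,d\mathrm{vol}}

\begin{document}
\title{Functional determinants, odd-dimensional AdS geometries\\ and the functional equation of the Selberg zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The holographic formula equates the determinant of the scattering operator of an asymptotically AdS space with a ratio of one-loop determinants in the bulk. It is a theorem when the bulk has even dimension. In odd dimension the conformal anomaly obstructs that proof, and the evidence comes from special geometries such as the generalized BTZ black holes.

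We prove the formula for every even asymptotically hyperbolic metric, in every dimension, with the zeta-regularized determinant on the boundary. In odd bulk dimension it acquires a local factor, which we compute in closed form for Einstein metrics in dimensions three and five. For all convex co-compact quotients of hyperbolic space this gives a functional equation for the Selberg zeta function with no undetermined constant. In dimension three it expresses the determinant of the Laplacian on the boundary through the Selberg zeta function and the renormalized volume of any convex co-compact filling.
\end{abstract}

\section{Introduction}

Few entries in the dictionary of the AdS/CFT correspondence \cite{AdSCFT} can be stated as exact identities on a general background. One candidate comes from double-trace deformations \cite{GMK}, which interchange the two boundary conditions of a bulk scalar field. Comparing the one-loop partition functions on the two sides leads to the holographic formula \cite{HR,DD}
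\begin{equation}\label{hol}
\frac{\det_-(\Delta_X-\lambda(n-\lambda))}{\det_+(\Delta_X-\lambda(n-\lambda))}=\det S .
\end{equation}
Here $X$ is an $(n+1)$-dimensional asymptotically hyperbolic manifold and $S$ is the scattering operator on its conformal boundary $M$. The determinant $\det_-$ is the continuation of $\det_+$ from $\lambda$ to $n-\lambda$. Both sides diverge, so the content of (\ref{hol}) lies in how the two regularizations match.

Aros and D\'{\i}az \cite{AD}, extending \cite{Dth}, verified (\ref{hol}) for the spinning BTZ geometries, the quotients of $\mathbb H^{n+1}$ by one loxodromic element. They separated variables and wrote both sides as a ratio of Selberg zeta functions. For even $n$ they assumed that the direct (volume) contribution vanishes in dimensional regularization.

The strongest general result is due to Guillarmou \cite{Gu}. For $n$ odd he proved (\ref{hol}), up to an explicit sign, for all even asymptotically hyperbolic metrics. From it he deduced a functional equation for the Selberg zeta function of convex co-compact groups. His proof rests on a parity property of symbols which makes the trace of Kontsevich and Vishik \cite{KV} available. This fails for even $n$, and he left that case open. It is the case of AdS$_3$, AdS$_5$ and AdS$_7$.

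In this work we settle it. Put $\lambda=n/2+\nu$ and
\begin{equation}\label{Psi}
\Psi(\nu)=\psi(1+\nu)+\psi(1-\nu)+\log4 ,\qquad \psi=\Gamma'/\Gamma .
\end{equation}
We show that, for every even asymptotically hyperbolic metric and every $n$,
\begin{equation}\label{main}
\det S(\nu)=(-1)^{m}\,\frac{\det_-}{\det_+}\,\exp\int_0^\nu\big[a(t)\Psi(t)+b(t)\big]\,dt .
\end{equation}
The left side is the zeta-regularized determinant, the bulk ratio is defined by a finite-part integral, and $m=\dim\ker(S(0)+1)$. The functions $a$ and $b$ are polynomials whose coefficients are integrals over $M$ of local invariants. They vanish for odd $n$, and for Einstein metrics with $n=2,4$ they are given in (\ref{ab2}) and (\ref{ab4}). No symmetry or curvature condition is needed for (\ref{main}).

Each side of the formula has been studied for even $n$. On the bulk side, Patterson and Perry \cite{PP} related the regularized resolvent trace of a convex co-compact quotient to the Selberg zeta function and found the divisor of the latter; see also \cite{GN}. Lee \cite{Lee} has recently obtained a Fried-type identity and functional equations on odd-dimensional quotients by way of analytic torsion, and points to the missing Kontsevich--Vishik trace as a main difficulty.\footnote{We have seen only excerpts of \cite{Lee}. Its identities may overlap with the application in section \ref{sec:surf}.} On the boundary side, the conformal variation of (\ref{hol}) was used to derive Polyakov formulas in \cite{Dpol}, and a formal argument for general backgrounds appears in \cite{Barv}. We write each side of (\ref{main}) as a Taylor coefficient of the trace of a holomorphic family of operators. The principle that two such coefficients differ by a local residue comes from \cite{KV,PS}.

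The geometry is fixed in section 2. Section 3 builds the Poisson operator by a recursive scheme and treats the boundary determinant. Section 4 treats the bulk, proves (\ref{main}) and evaluates the local terms. Section 5 turns to hyperbolic quotients and the Selberg zeta function. Two appendices contain the explicit computations.

\section{Asymptotically hyperbolic geometry}

Let $X$ be the interior of a compact connected manifold $\bar X$ with non-empty boundary $M$ of dimension $n$. Near $M$ the metric is
\begin{equation}\label{metric}
g=\frac{dx^2+h_x}{x^2},\qquad h_x= h+x^2h_2+x^4h_4+\cdots ,
\end{equation}
and \emph{even} means that $h_x$ is smooth in $x^2$. Convex co-compact hyperbolic manifolds are of this type. For even $n$, so are the Einstein metrics whose Fefferman--Graham expansion has no logarithm \cite{FG}, for instance Euclidean Schwarzschild--AdS$_5$. We extend $x$ to a positive function on $X$. The extension does not affect any finite part below.

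Put $\theta=x\partial_x$ and $\omega=(\det h_x/\det h)^{1/2}$. The substitution $u=x^{n/2}\omega^{-1/2}v$ turns $u_1u_2\dvol_g$ into $v_1v_2\,x^{-1}dx\dvol_h$. It turns $\Delta_X-n^2/4+\nu^2$ into $x^2\cL$, where
\begin{gather}
\cL=x^{-2}(\nu^2-\theta^2)+L(x),\qquad L(x)= L_0+x^2L_1+x^4L_2+\cdots,\nonumber\\
L(x)=\omega^{1/2}\Delta_{h_x}\omega^{-1/2}
+x^{-2}\Big[\tfrac12\theta^2\log\omega+\tfrac14(\theta\log\omega)^2-\tfrac n2\theta\log\omega\Big].\label{L}
\end{gather}
All Laplacians are positive. The $L_j$ are real symmetric differential operators on $(M,h)$ of order at most two, and $L_0$ is of Laplace type. For Einstein metrics $L(x)$ is, up to sign, Juhl's holographic Laplacian \cite{Juhl}. We put $A=\max(L_0,1)$, which differs from $L_0$ by a smoothing operator of finite rank.

For a classical pseudodifferential operator $E$ on $M$, the Wodzicki residue
\[
\res E=(2\pi)^{-n}\int_{S^*M}\sigma_{-n}(E)
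\]
vanishes on commutators and on operators of order below $-n$. It also satisfies $\Tr(EA^{-w/2})=w^{-1}\res E+O(1)$ as $w\to0$ \cite{Wod,KV}. Traces of such families always mean the meromorphic continuation from large $\mathrm{Re}\,w$. A dot denotes $\partial_\nu$, and $t$ as a superscript denotes the transpose.

\section{Boundary}

\subsection{Scattering}

We use the following standard results \cite{MM,JS,GZ,Gu2}.

\begin{itemize}
\item[(i)] The resolvent $R(\nu)=(\Delta_X-n^2/4+\nu^2)^{-1}$ continues meromorphically from $\mathrm{Re}\,\nu\gg0$ to $\mathbb C$, without poles on $i\mathbb R\setminus\{0\}$. For such $\nu$ it maps $x^{n/2+\nu+1}C^\infty(\bar X)$ continuously to $x^{n/2+\nu}C^\infty(\bar X)$. (One first solves away the Taylor series of the source, and then applies the mapping property for sources vanishing to infinite order.)

\item[(ii)] For $\nu\in i\mathbb R\setminus\{0\}$ and $f\in C^\infty(M)$, the equation $(\Delta_X-n^2/4+\nu^2)u=0$ has a unique solution
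\[
\cP(\nu)f=x^{n/2-\nu}f_-+x^{n/2+\nu}f_+,\qquad f_\pm\in C^\infty(\bar X),\quad f_-|_M=f ,
\]
and it is analytic in $\nu$. A solution whose only leading term is $x^{n/2+\nu}$ vanishes. The scattering operator is defined by
\[
f_+|_M=c(\nu)S(\nu)f,\qquad c(\nu)=4^{-\nu}\Gamma(-\nu)/\Gamma(\nu).
\]
Note that $\dot c/c=-\Psi$.

\item[(iii)] $S(\nu)$ continues to a meromorphic family of classical pseudodifferential operators with principal symbol $|\xi|_h^{2\nu}$ and polar parts of finite rank. It is regular on $i\mathbb R$ and self-adjoint for real $\nu$, and it satisfies $S^t=S$ and $S(\nu)S(-\nu)=1$. For Einstein metrics and integers $1\le k\le n/2$, $S(k)$ is the GJMS operator of order $2k$, unless $n^2/4-k^2$ is an eigenvalue of $\Delta_X$.

\item[(iv)] $2\nu\,[R(\nu)-R(-\nu)]=\cP(\nu)\cP(-\nu)^t$.
\end{itemize}

\subsection{Poisson operator: a recursive scheme}\label{sec:rec}

Variables do not separate in general, so we expand in Bessel functions of the operator $A$. Let $\nu\in i\mathbb R\setminus\{0\}$ and
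\begin{equation}\label{phi}
\phi^\nu_k(x,\mu)=\partial_\mu^k\Big[\frac{2^{1-\nu}}{\Gamma(\nu)}\mu^{\nu/2}K_\nu(x\sqrt\mu)\Big]
=\frac{2^{1-\nu}}{\Gamma(\nu)}\Big(-\frac x2\Big)^k\mu^{(\nu-k)/2}K_{\nu-k}(x\sqrt\mu).
\end{equation}
Write Bessel's equation for $\phi_0$ once in $x$ and once in $\mu$, and differentiate $k$ times in $\mu$. This gives
\begin{equation}\label{bessel}
\big[x^{-2}(\nu^2-\theta^2)+\mu\big]\phi_k=-k\,\phi_{k-1},\qquad
x^2\phi_k=4\mu\,\phi_{k+2}+4(k+1-\nu)\,\phi_{k+1}.
\end{equation}
Let $\mathcal S^\sigma$ be the space of functions on $\mu\ge1$ with $|f^{(i)}(\mu)|\le C_i\,\mu^{\sigma-i}$ for all $i$. As $x\to\infty$ the $\phi_k$ decay exponentially in every $\mathcal S^\sigma$. As $x\to0$,
\begin{equation}\label{small}
\phi_k^\nu=\delta_{k0}\,x^{-\nu}+c(\nu)\,x^\nu\,\partial_\mu^k\mu^\nu+O(x)\quad\text{in }\mathcal S^{1/2-k}.
\end{equation}
Indeed, for $k=0$ the remainder is $x^{-\nu}e(x\sqrt\mu)$ with $(t\partial_t)^ie(t)=O(\min(1,t^2))$. The other cases follow by differentiation.

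Let $E$ be a differential operator of order at most $d\ge0$ plus a smoothing operator. We give the term $E\phi_k(x,A)$ the \emph{weight} $2k-d$. By the second identity in (\ref{bessel}), a factor $x^2$ can be eliminated, and doing so raises the weight by two. By the first,
\begin{equation}\label{step}
\cL(E\phi_k)=-k\,E\phi_{k-1}+[A,E]\,\phi_k+(L(x)-A)E\,\phi_k .
\end{equation}
If $E\phi_k$ has weight $p$, the three terms on the right have weights at least $p-2$, $p-1$ and $p$. In the last one we insert the Taylor series of $L(x)$. The Taylor remainder gives terms of arbitrarily high weight with coefficients smooth in $x$.

Now start from $\phi_0$, for which $\cL\phi_0$ has weight at least zero. By (\ref{step}), adding $E\phi_{k+1}/(k+1)$ removes an error $E\phi_k$ and leaves errors of strictly higher weight. After finitely many steps we reach
\begin{equation}\label{vN}
v_N^\nu(x)=\phi^\nu_0(x,A)+\sum_{k\ge1}C_k(\nu)\,\phi^\nu_k(x,A),\qquad \cL v^\nu_N\ \text{of weight}\ \ge N .
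\end{equation}
The terms of the sum have weight at least two. The $C_k$ are universal noncommutative polynomials in $A$ and the $L_j$, with coefficients polynomial in $\nu$.

We call an operator on $M$ \emph{negligible} if its kernel is $C^r$, where $r$ can be made as large as we please by carrying the expansions far enough. We write $\equiv$ for equality modulo negligible operators.

To control the error in (\ref{vN}), note that $x^{-\nu}\phi_k=\mu^{\nu-k}e_k(x\sqrt\mu)$, where $e_k(t)$ is a multiple of $t^{k-\nu}K_{\nu-k}(t)$. This function has $2k-1$ bounded continuous derivatives on $[0,\infty)$. A term of weight at least $N$ has $2k\ge N$, so $\partial_x^i(x^{-\nu}E\phi_k)$ gains $N-i$ Sobolev derivatives for $i<N$. Hence $\cL v_N$ has its kernel in $x^\nu C^{r'}$, with $r'\to\infty$ as $N\to\infty$.

Let $\tau(x)$ be a cutoff in the collar, equal to one near $M$. Its derivatives produce smooth kernels, because $\phi_k(x,A)$ is smoothing for $x>0$. We remove the total error with $R(\nu)$. The continuity in (i) means that a given $C^r$ norm of the output is controlled by some $C^{r'}$ norm of the input. The uniqueness in (ii) then gives
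\begin{equation}\label{poisson}
\cP(\nu)=\tau\,x^{n/2}\omega^{-1/2}v_N^\nu(x)+\big(\text{kernel in }x^{n/2+\nu}C^r(\bar X\times M)\big).
\end{equation}
Reading off the coefficient of $x^{n/2+\nu}$, we find
\begin{equation}\label{S}
S(\nu)\equiv\Big(1+\sum_{k\ge1}\nu(\nu-1)\cdots(\nu-k+1)\,C_k(\nu)A^{-k}\Big)A^\nu .
\end{equation}
As an identity between symbols this extends to all $\nu$ by analyticity.

\subsection{The determinant}

By a \emph{local expression} we mean a finite sum $\sum_kE_kA^{-k}$, where the $E_k$ are universal noncommutative polynomials in $A$ and the $L_j$ with coefficients polynomial in $\nu$. In the expansion
\[
A^zE\sim\sum_{i\ge0}\binom zi\ad_A^i(E)\,A^{z-i}
\]
the order drops by one at each step. Modulo negligible operators, local expressions are therefore closed under products and under conjugation by $A^\nu$. The same holds for inverses of $1+(\text{negative order})$.

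The order of $S(\nu)$ varies with $\nu$ and vanishes at $\nu=0$. We therefore extract a $\nu$-th root of fixed order. Let $Q=(1+Y)A$, with $Y$ a local expression of order at most $-2$. In Seeley's contour integral for $Q^z$ \cite{See}, expand the resolvent of $Q$ around that of $A$ and commute all resolvents to the right. Every term but the first has the form $\binom ziEA^{z-i}$ with $i\ge1$. Thus $Q^zA^{-z}-1$ is $z$ times a local expression, polynomial in $z$. A change $\delta Y$ of order $-j$ changes it by $z\,\delta Y$ modulo lower order.

By (\ref{S}), the difference $(S-Q^\nu)A^{-\nu}$ is then $\nu$ times a local expression. Adding that expression to $Y$ lowers the order of the difference. Starting from $Y=0$ we obtain $Q(\nu)$, polynomial in $\nu$, with $S\equiv Q^\nu$.

Since $Q-A$ is bounded, on any disc $|\nu|<\rho$ we may add a fixed smoothing operator to $Q$ so that $\mathrm{Re}\,Q\ge1$. The operator $G=Q^{-\nu}S$ differs from the identity by an operator of order below $-n-1$. With $\zeta_Q(s)=\Tr Q^{-s}$ and $\det_F$ the Fredholm determinant, put
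\begin{equation}\label{detdef}
\det S(\nu)=e^{-\nu\zeta_Q'(0)}\,{\det}_F\,G(\nu).
\end{equation}
This is meromorphic on the disc. Zeta determinants satisfy $\det_\zeta(UG)=\det_\zeta U\,\det_FG$ when $G-1$ has order below $-n$ \cite{KV}. So for real $\nu>0$, (\ref{detdef}) is the zeta determinant of $S(\nu)$. It is therefore independent of all choices and continues that determinant to $\mathbb C$. Since $S(0)^2=1$, we also have
\begin{equation}\label{zero}
\det S(0)={\det}_F\,S(0)=(-1)^m .
\end{equation}

To express the derivative of (\ref{detdef}), take again $\nu\in i\mathbb R\setminus\{0\}$ and define
\begin{equation}\label{F}
C=S^{-1}\dot S-\log Q,\qquad F(w)=\big(1-\tfrac w2C\big)\,Q^{-w/2}=1-\tfrac w2\,S^{-1}\dot S+O(w^2).
\end{equation}
Both $S^{-1}\dot S-\log A$ and $\log Q-\log A$ are local expressions of negative order, modulo negligible operators. Hence so is $F(w)A^{w/2}-1$, with coefficients polynomial in $w$.

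With $U=Q^\nu$ we have $S=UG$, and so
\[
C=Q^{-\nu}\,\partial_{\nu'}Q(\nu')^\nu\big|_{\nu'=\nu}+G^{-1}[U^{-1}\dot U,\,G-1]+G^{-1}\dot G .
\]
The middle term is of trace class and has trace zero. For large $\mathrm{Re}\,s$, cyclicity shows that the first term contributes $\nu\Tr(\dot QQ^{-1-s})=-(\nu/s)\,\partial_\nu\zeta_Q(s)$ to $\Tr(CQ^{-s})$. Therefore
\[
\Tr F(2s)=\partial_\nu[\nu\zeta_Q(s)]-s\,\partial_\nu\log{\det}_FG+O(s^2),
\]
that is,
\begin{equation}\label{TrF}
\Tr F(w)=a(\nu)-\frac w2\,\partial_\nu\log\det S(\nu)+O(w^2),\qquad a(\nu):=\partial_\nu\big[\nu\,\zeta_Q(0)\big].
\end{equation}
For $\nu>0$ the number $\zeta_Q(0)=\zeta_S(0)$ is the integrated conformal anomaly of $S$.

\section{Bulk}

Formally $\partial_\nu\log\det_\pm=2\nu\tr R(\pm\nu)$. The ultraviolet divergences cancel in the difference, whose kernel is smooth. The remaining volume divergence is removed by a finite part, as in \cite{PP,Gu}. For $\nu\in i\mathbb R\setminus\{0\}$ we set
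\begin{equation}\label{T}
T(\nu)=\FP_{w=0}\int_Xx^w\,2\nu\,[R(-\nu)-R(\nu)](p,p)\dvol_g(p),\qquad
\frac{\det_-}{\det_+}=\exp\int_0^\nu T(t)\,dt .
\end{equation}
We shall see that $T$ exists, is regular at zero and is meromorphic on $\mathbb C$.

The idea is to move the regulator to the boundary. For $\mathrm{Re}\,w>0$ consider the operator on $M$
\[
B(w)=\cP(-\nu)^t\,x^w\,\cP(\nu).
\]
Since $\cP(-\nu)^t=\cP(\nu)^*$, it is positive for real $w$. By (iv) and Tonelli's theorem, the integral in (\ref{T}) equals $-\Tr B(w)$ whenever $B(w)$ is of trace class.

Insert (\ref{poisson}). The main part of $B(w)$ is
\[
\sum_{j,k\ge0}\int_0^\infty x^{w-1}\,\phi_j^{-\nu}(x,A)\,C_j(-\nu)^tC_k(\nu)\,\phi_k^\nu(x,A)\,dx,\qquad C_0=1 .
\]
We move the first Bessel function to the right with the commutator expansion
\[
f(A)E=\sum_{i<N'}\frac1{i!}\ad_A^i(E)\,f^{(i)}(A)+\text{remainder},\qquad f\in\mathcal S^\sigma ,
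\]
a standard consequence of the Helffer--Sj\"ostrand formula \cite{DS}. The remainder gains $N'-N_0$ Sobolev derivatives, where $N_0$ depends only on $\sigma$ and the order of $E$. Its norms are bounded by finitely many seminorms of $f$.

Three kinds of terms have now been left out. They come from these remainders, from the second term of (\ref{poisson}), and from replacing $\tau$ by one. Apart from an entire negligible contribution of the interior of $X$, each is the Mellin transform of a negligible family $r(x)$ that decays rapidly at infinity. By (\ref{small}), in the norm of $C^r$ kernels,
\[
r(x)=r_0+r_+x^{2\nu}+r_-x^{-2\nu}+O(x).
\]
Their sum is therefore negligible and meromorphic in $\mathrm{Re}\,w>-1$, with at most simple poles at $w=0,\pm2\nu$.

The terms that remain are evaluated by the Mellin transform of a product of two Bessel functions \cite[6.576.4]{GR}:
\begin{gather}
\int_0^\infty x^{w-1}\phi_j^{-\nu}\phi_k^\nu\,dx
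=\beta(w)\,(-1)^{j+k}\,\big(\tfrac w2+\nu\big)_j\big(\tfrac w2-\nu\big)_k\,\frac{(w/2)_{j+k}}{(w)_{j+k}}\;\mu^{-w/2-j-k},\nonumber\\
\beta(w)=2^{w-1}\,\frac{\Gamma(w/2)^2}{\Gamma(w)}\,\frac{\Gamma(w/2+\nu)\Gamma(w/2-\nu)}{\Gamma(\nu)\Gamma(-\nu)}=\frac2w+\Psi(\nu)+O(w).\label{beta}
\end{gather}
Here $(z)_k$ is the Pochhammer symbol. All the transcendental dependence on $\nu$ sits in the common factor $\beta$. In $\mathrm{Re}\,w>-1$ this factor has no zeros, and it has simple poles at $0$ and $\pm2\nu$. Hence
\begin{equation}\label{H}
H(w):=B(w)/\beta(w)\equiv\big(1+Y_H(w)\big)A^{-w/2}
\end{equation}
is holomorphic there. The local expression $Y_H$ has negative order, and its coefficients are rational in $w$ and regular in that half-plane. In particular $B(w)$ is of trace class for $\mathrm{Re}\,w>n$, and
\begin{equation}\label{TH}
T(\nu)=-\FP_{w=0}\,\beta(w)\Tr H(w).
\end{equation}

\subsection{Green's identity}

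We next find the first two Taylor coefficients of $H$ exactly, by the Maass--Selberg argument. Let $u=\cP(\nu)f$, $\tilde u=\cP(-\nu)\tilde f$ and $\Sigma=c(\nu)S(\nu)$. In the variables of section 2,
\[
v=x^{-\nu}f+x^\nu\Sigma f+O(x),\qquad \tilde v=x^\nu\tilde f+x^{-\nu}\Sigma^{-1}\tilde f+O(x).
\]
Since $(\Delta_X-n^2/4+\nu^2)\dot u=-2\nu u$, Green's identity gives
\begin{align*}
\int_{x>\epsilon}\tilde u\,u\dvol_g&=-\frac1{2\nu}\int_M\big(\tilde v\,\theta\dot v-\dot v\,\theta\tilde v\big)\big|_{x=\epsilon}\dvol_h\\
&=-2\log\epsilon\,\langle\tilde f,f\rangle-\langle\tilde f,\Sigma^{-1}\dot\Sigma f\rangle
+c_+\epsilon^{2\nu}+c_-\epsilon^{-2\nu}+O(\epsilon\log\epsilon),
\end{align*}
where the pairing is bilinear. Integration against $w\epsilon^{w-1}d\epsilon$ turns the left side into $\langle\tilde f,B(w)f\rangle$. The last three terms, and the range of $\epsilon$ away from zero, contribute $O(w)$. So $B(w)=2/w+\Psi-S^{-1}\dot S+O(w)$. Dividing by (\ref{beta}),
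\begin{equation}\label{jet}
H(w)=1-\tfrac w2\,S^{-1}\dot S+O(w^2).
\end{equation}

\subsection{The holographic formula}

By (\ref{F}) and (\ref{jet}), the bulk family $H$ and the boundary family $F$ agree to first order at $w=0$. Their traces need not, and we compute the defect as in \cite{PS}. In a fixed quantization write
\[
H(w)-F(w)=\sum_{j=0}^n\mathrm{Op}\big(\sigma_j(w)\big)+\mathcal R(w).
\]
Here $\sigma_j(w)$ is homogeneous of degree $-w-j$ and is cut off near $\xi=0$. The remainder $\mathcal R(w):L^2\to H^{n+1/2}$ is holomorphic near $w=0$ and of trace class.

The vanishing of the left side at $w=0$ forces $\sigma_0(0),\dots,\sigma_n(0)$ to vanish in turn. The vanishing of its derivative then does the same for the $\sigma_j'(0)$. Thus all $\sigma_j$, and hence $\mathcal R$, are $O(w^2)$. In the trace, only the radial integral for $j=n$ has a pole at $w=0$, with singular part $1/w$. Therefore
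\begin{equation}\label{defect}
\Tr H(w)-\Tr F(w)=\frac w2\,b(\nu)+O(w^2),\qquad b:=2\res\Theta,\quad\Theta=\lim_{w\to0}\frac{H(w)-F(w)}{w^2}.
\end{equation}
Combining (\ref{TrF}), (\ref{beta}), (\ref{TH}) and (\ref{defect}), we obtain
\begin{equation}\label{krein}
\partial_\nu\log\det S(\nu)=T(\nu)+a(\nu)\Psi(\nu)+b(\nu),\qquad
\operatorname*{Res}_{w=0}\Tr B(w)=2a(\nu).
\end{equation}

It remains to describe $a$ and $b$. Since $H(0)=1$ and $a$ is the value of $\Tr H(w)$ at $w=0$, (\ref{H}) gives
\begin{equation}\label{aloc}
a=\zeta_A(0)+\res\,\partial_wY_H(0).
\end{equation}
Modulo negligible operators, $\Theta$ is the coefficient of $w^2$ in $(H-F)A^{w/2}$, so it is also a local expression. Thus $a$ and $b$ are polynomials in $\nu$. Their coefficients are universal combinations of the heat invariant $\zeta_A(0)$ and of residues $\res(EA^{-k})$, with $E$ a product of $L_j$'s. These are integrals over $M$ of local invariants of the Taylor coefficients of $h_x$. For odd $n$ they vanish, because $\zeta_A(0)=0$ and $\sigma_{-n}(EA^{-k})$ is odd in $\xi$.

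Finally, (\ref{krein}) continues $T$ meromorphically and shows that it is regular at zero. Integrating with the initial value (\ref{zero}) proves the main result.

\medskip
\noindent\textbf{Theorem.} \emph{For every even asymptotically hyperbolic manifold, the zeta determinant of $S(\nu)$, $\nu>0$, continues meromorphically to $\mathbb C$ and satisfies
\[
\det S(\nu)=(-1)^{m}\,\frac{\det_-}{\det_+}\,\exp\int_0^\nu\big[a(t)\Psi(t)+b(t)\big]\,dt .
\]
The integrals here and in (\ref{T}) follow the same path, which avoids the poles. The polynomials $a$ and $b$ are the local quantities (\ref{aloc}) and (\ref{defect}), and they vanish for odd $n$.}
\medskip

For odd $n$ this is Guillarmou's formula \cite{Gu}.

\subsection{Local terms for AdS$_3$ and AdS$_5$}\label{sec:low}

Give $A$ degree $1$, $L_j$ degree $j+1$ and $x^2$ degree $-1$. Every step above is homogeneous, so each term of $Y_H$ and $\Theta$ has total degree zero. A term containing $L_{j_1},\dots,L_{j_p}$ then has order at most $-2(j_1+\dots+j_p)$. Inside a residue we may replace $L_0$ by $A$.

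For $n\le4$, only terms with $j_1+\dots+j_p\le2$ contribute. In a term linear in $L_1$ the ordering is immaterial, because $\res$ is a trace. In a term containing $L_2$ or two factors $L_1$ it is immaterial too, because only the principal symbol contributes. We may therefore run the whole scheme as if $A$, $L_1$ and $L_2$ commuted. This is done in appendix A. In terms of
\[
I_1=\res(L_1A^{-2}),\qquad I_2=\res(L_2A^{-3}),\qquad I_{11}=\res(L_1^2A^{-4}),
\]
the outcome, for any even metric with $n\le4$, is
\begin{equation}\label{abI}
\begin{aligned}
a&=\zeta_A(0)+\big(\nu^2-\tfrac13\big)I_1-\big(\tfrac43\nu^4-4\nu^2+\tfrac{16}{15}\big)I_2+\big(2\nu^4-4\nu^2+\tfrac{14}{15}\big)I_{11},\\
b&=-\nu^2I_1+\tfrac29(7\nu^4-13\nu^2)\,I_2+\tfrac49(6\nu^2-5\nu^4)\,I_{11}.
\end{aligned}
\end{equation}

Appendix B evaluates the residues for Einstein metrics. Let $\chi=\chi(\bar X)$, which equals $\chi(M)/2$ for even $n$. For $n=2$,
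\begin{equation}\label{ab2}
a=\chi\,\nu^2,\qquad b=-\chi\,\nu^2 .
\end{equation}
For $n=4$, let $W$ be the Weyl tensor of $h$, $\sP$ its Schouten tensor and $J=\tr\sP$. Then
\begin{equation}\label{ab4}
\begin{aligned}
a&=\frac1{2880\pi^2}\int_M|W|^2+\frac{\nu^4-\nu^2}{96\pi^2}\int_M(J^2-|\sP|^2),\\
b&=\frac{\nu^4+3\nu^2}{576\pi^2}\int_MJ^2-\frac{23\nu^4+3\nu^2}{1728\pi^2}\int_M(J^2-|\sP|^2).
\end{aligned}
\end{equation}

For example, the boundary of Schwarzschild--AdS$_5$ is a circle of length $l$ times the unit $S^3$, so that $W=0$ and $J=|\sP|^2=1$. For this black hole the theorem reads
\[
\det S(\nu)=(-1)^m\,\frac{\det_-}{\det_+}\;e^{\,l(\nu^5+5\nu^3)/1440}.
\]

\section{Hyperbolic quotients and Selberg zeta function}

Let $n$ be even and $X=\Gamma\backslash\mathbb H^{n+1}$, where $\Gamma$ is any torsion-free, orientation-preserving, convex co-compact group of infinite covolume. A primitive conjugacy class $\gamma$ has a length $l_\gamma$ and a rotation with eigenvalues $\varepsilon_1,\dots,\varepsilon_n$. The Selberg zeta function is the meromorphic continuation of
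\[
Z(\lambda)=\prod_\gamma\prod_{k_1,\dots,k_n\ge0}\Big[1-\varepsilon_1^{k_1}\cdots\varepsilon_n^{k_n}\,e^{-(\lambda+k_1+\dots+k_n)l_\gamma}\Big].
\]

\subsection{Renormalized volume and Euler characteristic}

Write $\int_Xx^w\dvol_g=\Lambda/w+V+O(w)$. Then $V$ is the renormalized volume associated with $h$. We use three results of Patterson and Perry \cite{PP}.

First, the method of images splits the diagonal of $2\nu[R(-\nu)-R(\nu)]$ into terms in $x^{n\pm2\nu}C^\infty(\bar X)$ and the constant
\[
\rho_n(\nu)=-\pi^{-n/2}\,\frac{\Gamma(n/2)}{\Gamma(n)}\prod_{j=0}^{n/2-1}(j^2-\nu^2),
\]
and it gives (\cite[(6.7)]{PP}; see also \cite{GN})
\[
T(\nu)=\rho_n(\nu)\,V-\frac{Z'}{Z}\Big(\frac n2+\nu\Big)-\frac{Z'}{Z}\Big(\frac n2-\nu\Big).
\]
Second, $Z$ vanishes at $n/2$ to order $m$. Third, by Epstein's appendix to that paper, $\Lambda=2(-\pi)^{n/2}\chi/(n/2)!$.

The image terms give no pole at $w=0$, so (\ref{krein}) yields $2a=-\rho_n\Lambda$. That is,
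\[
a=\chi\,p_n(\nu),\qquad p_n(\nu)=\frac2{n!}\prod_{j=0}^{n/2-1}(\nu^2-j^2),
\]
in agreement with (\ref{ab2}) and (\ref{ab4}). The ratio $Z(n/2-\nu)/Z(n/2+\nu)$ tends to $(-1)^m$ as $\nu\to0$, and so absorbs the sign in the theorem. We arrive at the functional equation
\begin{equation}\label{FE}
\boxed{\ \det S(\nu)=\frac{Z(n/2-\nu)}{Z(n/2+\nu)}\,\exp\int_0^\nu\big[V\rho_n(t)+\chi\,p_n(t)\Psi(t)+b(t)\big]\,dt\ }
\end{equation}
for every such $\Gamma$, every even $n$ and every metric $h$ in the conformal class at infinity.

For $n=2$ it reads
\begin{equation}\label{FE2}
\det S(\nu)=\frac{Z(1-\nu)}{Z(1+\nu)}\,\exp\Big[\frac{\nu^3V}{3\pi}+\chi\int_0^\nu t^2\big(\Psi(t)-1\big)\,dt\Big].
\end{equation}
For $n=4$ the Gauss--Bonnet theorem gives $\int_M(J^2-|\sP|^2)=8\pi^2\chi$, and so
\begin{multline}\label{FE4}
\det S(\nu)=\frac{Z(2-\nu)}{Z(2+\nu)}\,\exp\Big[\frac{5\nu^3-3\nu^5}{90\pi^2}\,V+\frac{\nu^5+5\nu^3}{2880\pi^2}\int_MJ^2\\
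+\frac\chi{12}\int_0^\nu(t^4-t^2)\Psi(t)\,dt-\chi\,\frac{23\nu^5+5\nu^3}{1080}\Big].
\end{multline}
By (iii), the values at integer $\nu$ give the determinants of the GJMS operators.

The digamma term cannot be traded for a polynomial counterterm. On $\mathbb H^3$ the bulk ratio is $e^{\nu^3V/3\pi}$, which has no zeros, whereas $S(1)=\Delta_{S^2}$ has a kernel.

\subsection{Spinning BTZ}

Let $\Gamma$ be generated by one element of length $l$, with arbitrary rotation angles. Then $\chi=0$. The generator and its inverse both contribute to $Z$, so $Z=Z_\Gamma^2$ with $Z_\Gamma$ the function used in \cite{AD}. Locally
\[
g=x^{-2}\big[dx^2+(1+x^2/4)^2du^2+(1-x^2/4)^2d\Omega_{n-1}^2\big],\qquad0<x\le2 ,
\]
which gives $V=-\pi l/2$ for $n=2$ and $V=3\pi^2l/16$ for $n=4$. Therefore
\[
\det S(\nu)=\Big[\frac{Z_\Gamma(n/2-\nu)}{Z_\Gamma(n/2+\nu)}\Big]^2\times
\begin{cases}\exp(-l\nu^3/6),&n=2,\\[2pt] \exp\big[l\,(\nu^3/72-\nu^5/180)\big],&n=4.\end{cases}
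\]
The first factor is the result of \cite{AD}. The second is the direct contribution, which does not vanish in zeta regularization.

At $\nu=1$ the exponents are $2lE_c$ with $E_c=-1/12$ and $E_c=1/240$. These are the known Casimir energies of a conformal scalar on $S^1$ and $S^3$. For $n=4$ the volume term supplies only half of this value, and $b$ supplies the other half.

\subsection{The Laplacian on the boundary of a hyperbolic three-manifold}\label{sec:surf}

Let $n=2$, and let $M_1,\dots,M_k$ be the components of $M$. Near $\nu=1$ the family $S(\nu)$ is holomorphic, and $S(1)=\Delta_h$. Let $\Pi$ be the projection onto the locally constant functions. Factoring $S=(S+\Pi)\big(1-(S+\Pi)^{-1}\Pi\big)$ in (\ref{detdef}), we find
\[
\det S(\nu)=(\nu-1)^k\,\det\big(\Pi\dot S(1)\Pi\big)\,{\det}'\Delta_h+O\big((\nu-1)^{k+1}\big).
\]

If $f$ is locally constant then $L_0f=0$, so $v$ has no term $x^{2-\nu}$. Moreover $\omega^{-1/2}=1+x^2K_h/4+\cdots$, with $K_h$ the Gauss curvature, and $c(\nu)\sim1/(4(\nu-1))$. The Poisson operator is holomorphic at $\nu=1$ \cite{GZ}, where it gives the harmonic extension
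\[
u_f=f+\tfrac14x^2\big(K_hf+\dot S(1)f\big)+o(x^2).
\]
Let $u_i$ be the harmonic extension of the characteristic function $1_i$ of $M_i$, and put $\mathcal E_{ij}=\int_X\langle du_i,du_j\rangle\dvol_g$. Green's identity gives
\[
\langle1_i,\dot S(1)1_j\rangle=-2\mathcal E_{ij}-2\pi\chi(M_i)\,\delta_{ij}.
\]

On the other side of (\ref{FE2}), use $\psi(1-t)=\psi(2-t)-1/(1-t)$ and integrate by parts. As $\nu\to1$ one finds $\exp\int_0^\nu t^2(\Psi-1)\,dt\sim\kappa\,(1-\nu)$, with
\[
\log\kappa=\tfrac23\log2+\tfrac76-2\int_0^1(2t-1)\log\Gamma(1+t)\,dt=\tfrac23\log2+\tfrac12-4\zeta_R'(-1),
\]
where $\zeta_R$ is the Riemann zeta function. Comparing the two sides,
\begin{equation}\label{Z0}
\lim_{s\to0}s^{\chi-k}Z(s)=Z(2)\,\kappa^{-\chi}\,e^{-V/3\pi}\,
\det\big(2\mathcal E_{ij}+2\pi\chi(M_i)\delta_{ij}\big)\prod_{i=1}^k\frac{\det'\Delta_{M_i}}{\mathrm{Area}(M_i)} .
\end{equation}
For connected $M$ we have $\mathcal E=0$, and the finite determinant is $4\pi\chi$. Product formulas for $\det'\Delta$ are known for Fuchsian \cite{Sar}, Schottky \cite{MT} and quasi-Fuchsian \cite{MTeo} uniformizations. Equation (\ref{Z0}) holds for every convex co-compact filling.

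Two classical cases test the constants. For $\mathbb H^3$ we have $Z=1$ and $V=-2\pi\log2$, and (\ref{Z0}) gives the known value $\det'\Delta_{S^2}=e^{1/2-4\zeta_R'(-1)}$.

For the Fuchsian group of a closed hyperbolic surface $\Sigma$ we have $\chi=\chi(\Sigma)$ and $V=-2\pi\chi\log2$. The matrix in (\ref{Z0}) has zero diagonal and off-diagonal entries $2\pi\chi$. Also $Z(s)/Z(s+2)=Z_\Sigma(s)Z_\Sigma(s+1)$, and Selberg's functional equation gives $Z_\Sigma(s)\sim-(2\pi)^{-\chi}Z_\Sigma'(1)\,s^{1-\chi}$. Then (\ref{Z0}) becomes
\[
{\det}'\Delta_\Sigma=Z'_\Sigma(1)\,\big[\sqrt{2\pi}\,e^{2\zeta_R'(-1)-1/4}\big]^{-\chi}.
\]
This is the formula of D'Hoker--Phong and Sarnak \cite{Sar}, with its exact constant.

\section{Conclusion}

We have proved the holographic formula for a scalar field on every even asymptotically hyperbolic background. When the boundary has even dimension, the two standard regularizations differ by a local factor. It consists of a digamma term governed by the conformal anomaly and a polynomial in $\nu$. For hyperbolic quotients the result extends the formula of \cite{AD} from cyclic groups to all convex co-compact groups, and that of \cite{Gu} to the remaining dimensions.

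For even $n\ge6$ the polynomial $b$ is given by the finite recursion and (\ref{defect}), but we have not reduced it to curvature integrals. Einstein metrics with a nonzero obstruction tensor have logarithms in (\ref{metric}) and are not covered. Fields with spin are not covered either, although the algebraic form of the recursion suggests that it can be adapted to them.

\appendix
\section{The commuting computation}

Treat $A$, $L_1$ and $L_2$ as commuting variables, with $L_0=A$, and work order by order in $X_1=L_1/A^2$ and $X_2=L_2/A^3$. Then $v^{\pm\nu}$ solve $\theta^2v=\mathcal Uv$ with $\mathcal U=\nu^2+x^2L(x)$. Their product $\varrho$ satisfies
\[
\theta^3\varrho=4\,\mathcal U\,\theta\varrho+2(\theta\mathcal U)\varrho .
\]
Put $\eta=4\nu^2$. The Mellin transform of this equation is
\[
w(w^2-\eta)B(w)=4\sum_j(w+j+1)\,L_j\,B(w+2j+2).
\]
Since $\beta(w+2)/\beta(w)=w(w^2-\eta)/(4(w+1))$, it becomes
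\[
H(w)=A\,H(w+2)+g_1L_1H(w+4)+g_2L_2H(w+6),
\]
with
\[
g_1=\frac{(w+2)^2\,[(w+2)^2-\eta]}{4(w+1)(w+3)},\qquad
g_2=\frac{(w+2)(w+4)\,[(w+2)^2-\eta]\,[(w+4)^2-\eta]}{16(w+1)(w+5)} .
\]
Writing $Y_H=\alpha_1X_1+\alpha_2X_2+\alpha_{11}X_1^2+\cdots$, we get
\begin{gather*}
\alpha_1(w)-\alpha_1(w+2)=g_1,\qquad\alpha_2(w)-\alpha_2(w+2)=g_2,\\
\alpha_{11}(w)-\alpha_{11}(w+2)=g_1\,\alpha_1(w+4).
\end{gather*}

The $\alpha$'s are rational by (\ref{H}). They vanish at $w=0$ by (\ref{jet}), which in the commuting case is a Wronskian identity. A periodic rational function is constant, so these conditions determine them. With $y=w+2$, substitution verifies that
\begin{align*}
\alpha_1&=-\frac{w(w+2)}{24}\Big[w+1+\frac{3(1-\eta)}{w+1}\Big],\\
-16\,\alpha_2&=\frac{y^5}{10}-\frac{1+2\eta}6y^3+\Big(\frac{107}{30}-\frac{11\eta}3+\frac{\eta^2}2\Big)y-\frac{3(1-\eta)(9-\eta)\,y}{2(y^2-1)}+\text{const},\\
96\,\alpha_{11}&=\frac{y^6}{12}+\frac{2y^5}5+\frac{1-6\eta}{12}y^4-(2+\eta)y^3+\frac{(1-3\eta)^2}{12}y^2+\Big(\frac{118}5-21\eta+3\eta^2\Big)y\\
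&\qquad-\frac{15(1-\eta)(19-3\eta)}{8(y-1)}-\frac{27(1-\eta)(9-\eta)}{8(y+1)}+\text{const}.
\end{align*}
Up to $O(w^3)$, therefore,
\begin{align*}
\alpha_1&=\big(\nu^2-\tfrac13\big)w-\tfrac12\nu^2w^2,\\
\alpha_2&=-\big(\tfrac43\nu^4-4\nu^2+\tfrac{16}{15}\big)w+\tfrac19(7\nu^4-13\nu^2)\,w^2,\\
\alpha_{11}&=\big(2\nu^4-4\nu^2+\tfrac{14}{15}\big)w+\big(\tfrac1{18}+\nu^2-\tfrac56\nu^4\big)w^2 .
\end{align*}
The linear terms and (\ref{aloc}) give $a$ in (\ref{abI}).

On the boundary side write $\log Q=\log A+q$. Then $C=\nu\dot q$, and
\[
F(w)A^{w/2}=1-\tfrac w2\,\partial_\nu(\nu q)+\tfrac{w^2}8\,\partial_\nu(\nu q^2)+O(w^3).
\]
Since $q$ is polynomial in $\nu$, matching the linear term with $\alpha_1$ gives $q=-\frac23(\nu^2-1)X_1+\cdots$. To the order needed, the coefficient of $w^2$ is then $\frac1{18}(5\nu^4-6\nu^2+1)X_1^2$. Subtracting it from that of $Y_H$,
\[
\Theta=-\tfrac12\nu^2X_1+\tfrac19(7\nu^4-13\nu^2)\,X_2+\tfrac29(6\nu^2-5\nu^4)\,X_1^2+\cdots,
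\]
which gives $b$ in (\ref{abI}).

\section{Residues for Einstein metrics}

For $n=2$ the Einstein equations give $\tr h_2=-K_h$. By (\ref{L}), $L_0=\Delta_h$ and $L_1$ has principal symbol $-h_2(\xi,\xi)$. Hence
\[
\zeta_A(0)=\frac{\chi(M)}6=\frac\chi3,\qquad I_1=\frac1{4\pi}\int_MK_h=\chi,\qquad I_2=I_{11}=0 ,
\]
and (\ref{ab2}) follows.

For $n=4$ they give $h_2=-\sP$ and $\tr h_4=|\sP|^2/4$ \cite{FG}. So $\log\omega=-x^2J/2-x^4|\sP|^2/8+\cdots$, and (\ref{L}) yields
\[
L_0=\Delta_h+J,\qquad L_1=-\nabla_i\sP^{ij}\nabla_j+\tfrac14(J^2+\Delta_hJ).
\]
The principal symbol of $L_2$ is $(\sP^2-h_4)(\xi,\xi)$. Averaging principal symbols over the unit sphere,
\[
I_2=\frac3{128\pi^2}\int_M|\sP|^2,\qquad I_{11}=\frac1{192\pi^2}\int_M(J^2+2|\sP|^2).
\]

The residue $I_1$ is twice the coefficient of $t^{-2}$ in $\Tr(L_1e^{-tL_0})$. The first subleading heat coefficient of $L_0$ vanishes, so its heat kernel $k_t$ has the coincidence limits \cite{BD}
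\[
k_t=\frac{1+O(t^2)}{(4\pi t)^2},\qquad
\nabla_i\nabla_j'\,k_t=\frac1{(4\pi t)^2}\Big[\frac{h_{ij}}{2t}-\frac{\mathrm{Ric}_{ij}}6+O(t)\Big].
\]
Using $\mathrm{Ric}=2\sP+Jh$, and the next heat coefficient for $\zeta_A(0)$, we obtain
\begin{gather*}
I_1=\frac1{96\pi^2}\int_M(J^2-4|\sP|^2),\\
\zeta_A(0)=\frac1{2880\pi^2}\int_M\big(|\mathrm{Riem}|^2-|\mathrm{Ric}|^2\big)=\frac1{2880\pi^2}\int_M\big(|W|^2+4|\sP|^2-4J^2\big).
\end{gather*}
Substitution in (\ref{abI}) gives (\ref{ab4}).

\end{document}
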